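\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\val}{\operatorname{val}}

\title{Long Periods and Irrational Densities\\ for Coverings by Translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there are sets of integers of bounded cardinality and diameter at most $s$ for which every optimal periodic covering of $\Z$ by translates has period $2^{\Omega(s)}$. This answers a question of Bollob\'as, Janson, and Riordan, and is best possible up to the constant in the exponent. We also show that the covering density of a finite subset of $\Z^2$ can be irrational. Both results hold as well for Motzkin's problem on sets with missing differences. In particular, the Motzkin density of a finite subset of the circle need not be rational.
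\end{abstract}

\section{Introduction}

In this paper $G$ is either $\Z$ or $\Z^2$. The \textit{density} $d(T)$ of a set $T\subseteq G$ is the limit, when it exists, of the proportion of $[-n,n]$ or $[-n,n]^2$ that lies in $T$. Given a finite nonempty set $S\subseteq G$, call $T$ a \textit{complement set} for $S$ if $S+T=G$. Given a finite set $D\subseteq G\setminus\{0\}$, say that $A\subseteq G$ \textit{avoids} $D$ if $(A-A)\cap D=\emptyset$. The \textit{codensity} (or covering density) of $S$ and the \textit{Motzkin density} of $D$ are
\[c(S)=\inf\{d(T): S+T=G\}\quad\text{and}\quad \mu(D)=\sup\{d(A): A\text{ avoids }D\},\]
where only sets that have a density are considered. A set attaining the infimum or supremum is \textit{optimal}. The first parameter was studied by Newman~\cite{New67} and the second by Cantor and Gordon~\cite{CG73}. For example, $c(\{0,1,3\})=2/5$ and $\mu(\{1,2\})=1/3$, with optimal sets $\{0,1\}+5\Z$ and $3\Z$.

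On the integers there is always a periodic optimal set, so both parameters are rational.

\begin{theorem}[\cite{BJR11}, \cite{CGHRS}]\label{upper}
Every nonempty $S\subseteq\{0,\ldots,s\}$ has an optimal complement set of period at most $2^s$. Every $D\subseteq\{1,\ldots,s\}$ has an optimal avoiding set of period at most $s2^s$.
\end{theorem}

Let $\ell(S)$ be the least period of an optimal periodic complement set for $S$, and let $\ell(s)$ be the maximum of $\ell(S)$ over nonempty $S\subseteq\{0,\ldots,s\}$. Define $\ell'(D)$ and $\ell'(s)$ in the same way for avoiding sets. Bollob\'as, Janson, and Riordan computed $\ell(s)$ for small $s$ and raised the following question.

\begin{question}[{\cite[Section 5]{BJR11}}]\label{qperiod}
How fast does $\ell(s)$ grow? Is the growth polynomial, or is it exponential?
\end{question}

When $S$ tiles $\Z$, the period is much smaller than Theorem~\ref{upper} allows: {\L}aba and Zakharov~\cite{LZ} proved that in this case $\ell(S)\le\exp(O((\log s)^2/\log\log s))$. Our first result shows that there is no such saving for coverings.

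\begin{theorem}\label{period}
There are constants $\varepsilon>0$ and $k$ such that for every sufficiently large $s$ there are sets $S\subseteq\{0,\ldots,s\}$ and $D\subseteq\{1,\ldots,s\}$, each with at most $k$ elements, satisfying $\ell(S)\ge2^{\varepsilon s}$ and $\ell'(D)\ge 2^{\varepsilon s}$.
\end{theorem}

Together, Theorems~\ref{upper} and \ref{period} answer Question~\ref{qperiod}.

\begin{corollary}
$\ell(s)=2^{\Theta(s)}$ and $\ell'(s)=2^{\Theta(s)}$.
\end{corollary}

Outside $\Z$, it is not clear that these densities are rational at all. Candela, Catal\'a, Ru\'e, and Serra~\cite{CCRS} introduced Motzkin's problem in the circle $\T=\R/\Z$. For a finite set $D\subseteq\T\setminus\{0\}$, let $\mu_\T(D)$ be the supremum of the measures of Borel sets that avoid $D$. Candela, Chamizo, and C\'ordoba~\cite{CCC} showed that this is equivalent to Motzkin's problem in the subgroup generated by $D$, and proved that the density is rational when $|D|\le3$. Using the aperiodic tile of Greenfeld and Tao~\cite{GT24}, they also showed that a periodic optimal set need not exist. However, a density that comes from a tiling is rational, so the following question remained.

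\begin{question}[see \cite{CCRS}, \cite{CCC}]\label{qrat}
Is $\mu_\T(D)$ rational for every finite $D$?
\end{question}

Our second result shows that rationality fails already in $\Z^2$.

\begin{theorem}\label{irrational}
For every irrational real algebraic number $\theta$ there are finite sets $S,D\subseteq\Z^2$ such that $c(S)$ and $\mu(D)$ are irrational elements of $\Q+\Q\theta$.
\end{theorem}

In particular these sets have no optimal set that is periodic in two directions. This contrasts with Bhattacharya's theorem~\cite{Bha20} that every set that tiles $\Z^2$ does so periodically. Theorem~\ref{irrational} also gives a negative answer to Question~\ref{qrat}.

\begin{corollary}\label{circle}
There is a finite set $D\subseteq\T\setminus\{0\}$ for which $\mu_\T(D)$ is irrational.
\end{corollary}

Axenovich, Goldwasser, Lidick\'y, Martin, Offner, Talbot, and Young~\cite{AGL} proved that every set of four integers has codensity at most $1/3$. They use a homomorphism to turn the given set into a square in a twisted grid, color the grid, and read off coverings from the coloring. For Theorem~\ref{period} we use a similar passage between integers, twisted grids, and colorings, but begin at the other end. We choose a rule for coloring the grid, build a planar set whose optimal coverings must obey the rule, and then wrap this set around a twisted grid to obtain a set of integers.

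Several ideas are borrowed. The encoding of local rules by a single set is modeled on the work of Greenfeld and Tao~\cite{GT23,GT24} on exact tilings. Here the encoding must also ensure that breaking the rule never pays. Binary counters are a standard way to force long periods in Wang tilings (see e.g.\ \cite{JV15}). The rule used for Theorem~\ref{irrational} combines a hierarchy of the kind introduced by Robinson~\cite{Rob71} with arithmetic on Beatty sequences, as in Kari's tiles~\cite{Kar96}. The stability property we need is a form of the strict boundary condition of Mi\c{e}kisz~\cite{Mie97}. The closest results in spirit that we know are those of Watson and Cubitt~\cite{WC22} and Aharonov and Irani~\cite{AI22}, who encode computations in the ground state energy density of two-dimensional lattice models. We do not use any of these results in our proofs.

In Section~\ref{encode} we prove the encoding theorem on which both main results depend. We apply it to $\Z$ in Section~\ref{line}, where we prove Theorem~\ref{period}. In Section~\ref{plane} we turn to $\Z^2$, prove Theorem~\ref{irrational} and Corollary~\ref{circle}, and close with two questions.

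\section{Colorings, Blocking Sets, and Avoiding Sets}\label{encode}

Call $T$ a \textit{blocking set} for $S$ if it meets every translate of $S$. A set $T$ is a blocking set if and only if $-T$ is a complement set (see \cite{AGL}). Reflection preserves densities and periods, so we work with blocking sets from now on. Intervals denote sets of integers, and $e_1=(1,0)$, $e_2=(0,1)$.

A \textit{rule} consists of a finite set of colors, a \textit{cost} $f(a)\in\{0,1\}$ for each color $a$, and two sets $R_1,R_2$ of ordered pairs of colors. A coloring $\chi$ of a set $U\subseteq\Z^2$ is \textit{admissible} if $(\chi(u),\chi(u+e_i))\in R_i$ whenever $u,u+e_i\in U$. Let $\partial U$ be the set of points outside $U$ that have a horizontal or vertical neighbor in $U$. A coloring of $\Z^2$ has \textit{mean cost} $\alpha$ if its average cost on a rectangle tends to $\alpha$ as both side lengths tend to infinity.

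Let $H$ be a subgroup of $\Z^2$, let $0\le\alpha\le1$, and let $C$ be a positive integer. A rule is \textit{$(\alpha,C)$-stable for $H$} if
\begin{enumerate}
\item[(a)] some $H$-invariant admissible coloring of $\Z^2$ has mean cost $\alpha$, and
\item[(b)] for every $H$-invariant admissible coloring $\chi$ of an $H$-invariant set $U$, and every rectangle $Q$,
\[\sum_{u\in U\cap Q}\bigl(f(\chi(u))-\alpha\bigr)\ge-C\bigl(|\partial U\cap Q|+|\partial Q|\bigr).\]
\end{enumerate}

\begin{theorem}\label{main}
Given a rule and a positive integer $C$, there are positive integers $M,W$ and sets
\[S\subseteq[0,6M)\times\{0,1\},\qquad D\subseteq([-3M,3M]\times[-1,1])\setminus\{0\},\]
with $D=-D$, that have the following properties. Suppose the rule is $(\alpha,C)$-stable for $H$, and let $\widehat H=\{(Mx,y):(x,y)\in H\}$.
\begin{enumerate}
\item[(i)] The least density of an $\widehat H$-invariant blocking set for $S$ is $(W+\alpha)/M$.
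\item[(ii)] The greatest density of an $\widehat H$-invariant set avoiding $D$ is $(W-\alpha)/M$.
\item[(iii)] Let $H$ be generated by $(w,-1)$, and let $N\ge1$. In either (i) or (ii), the extreme value is attained by an $(MN,0)$-invariant set if and only if some $H$-invariant admissible coloring of $\Z^2$ of mean cost $\alpha$ is $(N,0)$-invariant.
\end{enumerate}
\end{theorem}

Note that $M$, $W$, $S$, and $D$ do not depend on $H$ or $\alpha$. We need two lemmas.

\begin{lemma}\label{powers}
Let $P$ be a set of powers of $10$.
\begin{enumerate}
\item[(i)] A nonzero integer has at most one representation $p-p'$ with $p,p'\in P$.
\item[(ii)] If $X\subseteq\Z$, $|X|\ge3$, and $X-X\subseteq P-P$, then there is exactly one pair $(z,\sigma)\in\Z\times\{1,-1\}$ with $X\subseteq z+\sigma P$.
\end{enumerate}
\end{lemma}

\begin{proof}
A sum of at most three powers of 10 determines its terms, with multiplicity. This gives (i). For (ii), translate so that $0\in X$, and let $p-p'$ and $q-q'$ be distinct nonzero elements of $X$. Their difference is some $r-r'$, so $p+q'+r'=p'+q+r$. If $p\ne q$ and $p'\ne q'$, then $p=r=q'$, so $p$ occurs at least twice on the left and only once on the right. Hence $p=q$ or $p'=q'$.

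Ordered pairs that pairwise agree in some coordinate all agree in the same coordinate. Therefore $X\subseteq p-P$ or $X\subseteq P-p'$. For uniqueness, two distinct translates of $\sigma P$ share at most one point, and a translate of $P$ shares at most two points with a translate of $-P$.
\end{proof}

\begin{lemma}\label{random}
Fix $K,n\ge1$, and let $M$ be sufficiently large in terms of $K$ and $n$. Take any family of at most $n$ nonempty subsets of $\Z\times\{0,1\}$, each of size at most $n$, and call their horizontal translates \emph{patterns}. Let $\Omega=[0,6M)\times\{0,1\}$. Then there is a set $Y\subseteq\Omega$ containing no pattern, with the following property. If $X\subseteq[0,7M)\times\{0,1\}$ contains no pattern and $|X|\le K$, then $(X-ze_1)\cap\Omega\subseteq Y$ for some $z\in[0,M)$.
\end{lemma}

\begin{proof}
Choose $Z\subseteq\Z\times\{0,1\}$ by including each point independently with probability $1/2$. Let $Y$ consist of the points of $Z\cap\Omega$ that belong to no pattern contained in $Z$. Then $Y$ contains no pattern.

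Given $X$, let $X^+$ be the union of $X$ and all patterns that meet it, so $|X^+|\le K'=K+Kn^3$. With probability at least $2^{-K'}$,
\[Z\cap(X^+-ze_1)=X-ze_1.\]
If this holds, then any pattern in $Z$ that meets $X-ze_1$ is contained in $X-ze_1$. There is no such pattern, so $(X-ze_1)\cap\Omega\subseteq Y$.

We can greedily choose at least $M/K'^2$ values $z\in[0,M)$ for which the sets $X^+-ze_1$ are disjoint, and the corresponding events are independent. There are at most $(14M+1)^K$ sets $X$. Thus the probability that some $X$ has no suitable $z$ is at most $(14M+1)^K\exp(-2^{-K'}M/K'^2)$, which is less than 1 for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W=2C+14$. In each of the two parts below we assign to the colors pairwise disjoint sets $L_a$ of powers of 10, with $|L_a|=W+f(a)$ in Part 1 and $|L_a|=W-f(a)$ in Part 2. Let $P$ be the union of the sets $L_a$, and let $L$ be an upper bound for $P$ in both parts. We will choose $M\ge10L$.

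The \textit{cell} $(x,y)$ is the set $[Mx,Mx+M)\times\{y\}$. For a rectangle $Q$, let $\widehat Q$ be the union of the cells indexed by $Q$. The \textit{code} of a coloring $\chi$ of $U$ is
\[\bigcup_{(x,y)\in U}(Mx+L_{\chi(x,y)})\times\{y\}.\]
The code of an $H$-invariant coloring of $\Z^2$ with mean cost $\alpha$ is $\widehat H$-invariant. Its density is $(W+\alpha)/M$ in Part 1 and $(W-\alpha)/M$ in Part 2.

\medskip
\textbf{Part 1 (Blocking sets):} Let $K=60W+32$. Apply Lemma~\ref{random} to the codes of the admissible colorings of $[0,4]\times\{0,1\}$. The number and sizes of these codes are bounded independently of $M$, so we may fix $M\ge10L$ large enough for the lemma. Let $S=\Omega\setminus Y$.

The code of an admissible coloring of $\Z^2$ is a blocking set for $S$. Indeed, every translate of $\Omega$ contains the code of some $5\times2$ rectangle, and this does not fit inside the corresponding translate of $Y$.

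Conversely, let $T$ be an $\widehat H$-invariant blocking set for $S$. An \textit{occurrence} of the color $a$ in the cell $(x,y)$ is a pair $(z,a)$ with $z\in[Mx,Mx+M)$ and $(z+L_a)\times\{y\}\subseteq T$. By Lemma~\ref{powers}(i), distinct occurrences share at most one point. The \textit{region} of the cell $(x,y)$ is $[M(x-2),M(x+5))\times\{y,y+1\}$. Call a cell \textit{crowded} if its region contains more than $K$ points of $T$.

Suppose $u=(x,y)$ is not crowded. Then the part of $T$ in its region contains a translated pattern, since otherwise Lemma~\ref{random} gives a translate of $S$ that misses $T$. In each of its two rows, this pattern consists of five occurrences spaced exactly $M$ apart. The first of them lies in a cell whose first coordinate is in $[x-3,x]$. Hence:
\begin{quote}
$(*)$ The cells $u$, $u+e_1$, $u+e_2$ have occurrences $(z,a)$, $(z+M,a_1)$, $(z,a_2)$, respectively, with $(a,a_i)\in R_i$.
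\end{quote}
Let $U$ be the set of cells that are not crowded and have exactly one occurrence, and let $\chi(u)$ be the color of that occurrence. By $(*)$, $\chi$ is admissible. It is also $H$-invariant.

We now count the points of $T$. Select the occurrence in each cell of $U$, and select two occurrences in each of the other cells that are not crowded. Two occurrences can meet only if their cells are equal or horizontally adjacent. By $(*)$, occurrences in adjacent cells of $U$ are disjoint. A cell with two selected occurrences is involved in at most 9 intersecting pairs. So each such cell adds at least $2W-9$ points to the union of the selected occurrences.

The region of a crowded cell meets selected occurrences from at most 16 cells. It therefore contains at least $K-32(W+1)=28W$ points of $T$ outside this union. Each point lies in 14 regions, so each crowded cell accounts for at least $2W$ further points. Altogether, for any rectangle $Q$,
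\begin{equation}\label{count1}
|T\cap\widehat Q|\ge\sum_{u\in U\cap Q}\bigl(W+f(\chi(u))\bigr)+(2W-9)|Q\setminus U|-O(|\partial Q|).
\end{equation}
Since $\partial U$ is disjoint from $U$ and $W-9-\alpha-C\ge1$, property (b) gives
\begin{equation}\label{final1}
|T\cap\widehat Q|\ge(W+\alpha)|Q|+|Q\setminus U|-O(|\partial Q|).
\end{equation}
Taking $Q=[-n,n]\times[-Mn,Mn]$ shows that $d(T)\ge(W+\alpha)/M$. With (a), this proves (i).

\medskip
\textbf{Part 2 (Avoiding sets):} Call a vector \textit{allowed} if it has the form $(Mi+p-p',j)$, where $p'\in L_a$, $p\in L_b$, and giving color $a$ to $(0,0)$ and color $b$ to $(i,j)$ is admissible. When $(i,j)=(0,0)$ this means $a=b$. Let $D$ be the set of vectors in $[-3M,3M]\times[-1,1]$ that are not allowed. Then $0\notin D=-D$, and the code of any admissible coloring of $\Z^2$ avoids $D$.

Conversely, let $A$ be an $\widehat H$-invariant set avoiding $D$. Two points of $A$ in the same row are at distance at most $L$ or at least $M-L$. So each row of $A$ splits into \textit{clusters} of diameter at most $L$, at mutual distance at least $M-L$. We identify a cluster with its set of first coordinates, and call it \textit{large} if it has at least three points.

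Every difference within a cluster lies in some $L_a-L_a$. By Lemma~\ref{powers}, a large cluster $X$ therefore satisfies $X\subseteq z+\sigma L_a$ for a unique \textit{base} $z$, \textit{sign} $\sigma$, and color $a$. Assign $X$ to the cell of its row that contains its base.

Let $X\subseteq z+\sigma L_a$ and $X'\subseteq z'+\sigma'L_b$ be large clusters whose cells are equal or adjacent, with rows differing by $j$. All differences between them are allowed, and so all of $X'-X$ lies within $L$ of a single multiple $Mi$ of $M$. Thus all differences in $X\cup(X'-Mi)$ lie in $P-P$. Applying Lemma~\ref{powers}(ii) to this set, and then to $X$ and $X'$, gives
\[\sigma'=\sigma\quad\text{and}\quad z'=z+Mi.\]
So the two cells differ by $(i,j)$. If $(i,j)=(0,0)$, then $X=X'$. Otherwise choose $z+\sigma p'\in X$ and $z'+\sigma p\in X'$ with $p\ne p'$. The vector $(Mi+\sigma(p-p'),j)$ is allowed. By Lemma~\ref{powers}(i), it is admissible to give color $a$ to $(0,0)$ and color $b$ to $\sigma(i,j)$.

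Let $U_+$ and $U_-$ be the sets of cells having a large cluster of sign $1$ and $-1$, let $U=U_+\cup U_-$, and let $\chi$ record the colors. We have shown the following. Each cell has at most one large cluster, and no cell of $U_+$ is adjacent to a cell of $U_-$. Moreover, $\chi$ is admissible on $U_+$, and $u\mapsto\chi(-u)$ is admissible on $-U_-$. Both colorings are $H$-invariant.

Assign each remaining cluster to the cell of its leftmost point. A cell receives at most two of them, and hence at most four points. If $u-e_1$, $u$, and $u+e_1$ are all in $U$, then every point of the cell $u$ is within $M/2+L<M-L$ of a large cluster in its row, so $u$ receives none. Therefore
\begin{equation}\label{count2}
|A\cap\widehat Q|\le\sum_{u\in U\cap Q}\bigl(W-f(\chi(u))\bigr)+12|Q\setminus U|+O(|\partial Q|).
\end{equation}
Apply (b) to $U_+$ in $Q$ and to $-U_-$ in $-Q$. Both $\partial U_+$ and $\partial U_-$ are disjoint from $U$, and $W-\alpha-2C-12\ge1$. Hence
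\begin{equation}\label{final2}
|A\cap\widehat Q|\le(W-\alpha)|Q|-|Q\setminus U|+O(|\partial Q|).
\end{equation}
With (a), this proves (ii).

\medskip
It remains to prove (iii). Given a coloring as in (iii), its code is the required set. Conversely, suppose $T$ or $A$ attains the extreme value and is $(MN,0)$-invariant. Then $U$ and $\chi$ are invariant under $(N,0)$ and $(w,-1)$, which generate a subgroup of finite index. By \eqref{final1} or \eqref{final2}, the complement of $U$ has density zero, so $U=\Z^2$. In Part 2 it follows that $U_+$ or $U_-$ is all of $\Z^2$, and in the latter case we reflect $\chi$. The resulting admissible coloring has mean cost at most $\alpha$ by \eqref{count1} or \eqref{count2}, and at least $\alpha$ by (b).
\end{proof}

\section{Periods in $\Z$}\label{line}

We move between $\Z$ and $\Z^2$ by means of the following variant of the homomorphism lemma in \cite{AGL}.

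\begin{lemma}\label{hom}
Let $\phi(x,y)=x+my$, and let $S,D\subseteq\Z^2$ be finite, with $0\notin\phi(D)$. The map $T\mapsto\phi^{-1}(T)$ is a bijection from the subsets of $\Z$ to the $(m,-1)$-invariant subsets of $\Z^2$, and it preserves the density of periodic sets. A set $T$ is a blocking set for $\phi(S)$ if and only if $\phi^{-1}(T)$ is a blocking set for $S$. It avoids $\phi(D)$ if and only if $\phi^{-1}(T)$ avoids $D$.
\end{lemma}

\begin{proof}
The map $\phi$ is a surjective homomorphism whose kernel is generated by $(m,-1)$, and each row of $\phi^{-1}(T)$ is a translate of $T$. The set $u+S$ meets $\phi^{-1}(T)$ exactly when $\phi(u)+\phi(S)$ meets $T$. Similarly, $u$ and $u+v$ lie in $\phi^{-1}(T)$ exactly when $\phi(u)$ and $\phi(u)+\phi(v)$ lie in $T$.
\end{proof}

The colors of the \textit{counter rule} are the vectors $(m,p,b,c)\in\{0,1\}^4$ such that $c=1$ whenever $m=1$. The entries are a marker, a parity, a bit, and a carry, and the cost of a color is $m$. The pair $((m,p,b,c),(m',p',b',c'))$ belongs to
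\begin{itemize}
\item $R_1$ if either $m'=1$, or else $p'\ne p$ and $c'=bc$;
\item $R_2$ if $m'=m$, $p'=p$, and $b'\equiv b+c\pmod 2$.
\end{itemize}
Let $H_w$ be the subgroup generated by $(w,-1)$. An $H_w$-invariant coloring of $\Z^2$ is a function of $x+wy$, so we may regard it as a coloring of $\Z$.

\begin{lemma}\label{counter}
For every odd $w\ge3$, the counter rule is $(1/w,1)$-stable for $H_w$. Every $H_w$-invariant admissible coloring of $\Z^2$ with mean cost $1/w$ has least period $w2^w$ as a coloring of $\Z$.
\end{lemma}

\begin{proof}
Consider an $H_w$-invariant admissible coloring of $U$, and suppose $u,u+e_1,\ldots,u+we_1$ all lie in $U$. Then $u+e_2$ lies in $U$ and has the same color as $u+we_1$, so $u$ and $u+we_1$ have the same parity entry. Since $w$ is odd, the parity cannot change at all $w$ steps. Thus one of $u+e_1,\ldots,u+we_1$ has a marker.

It follows that a horizontal run of $n$ points of $U$ has cost at least $\lfloor(n-1)/w\rfloor\ge n/w-1$. Each maximal run in $U\cap Q$ is followed by a point of $\partial U\cap Q$ or of $\partial Q$. This proves (b).

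In an admissible coloring of the whole plane, viewed on $\Z$, the markers have period $w$. If the mean cost is $1/w$, they form a single residue class, and so divide $\Z$ into blocks of length $w$, each beginning with a marker. Read the bits of a block as a binary number, least significant bit first. The conditions on $b$ and $c$ say precisely that the number in the next block is larger by 1 modulo $2^w$. The parities have period $w$ and the carries are determined by the bits, so the least period is $w2^w$.

Conversely, counting in this way and letting the parity alternate within each block gives an admissible coloring of mean cost $1/w$. This proves (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{period}]
Apply Theorem~\ref{main} to the counter rule with $C=1$, and call the resulting objects $M$, $W$, $S_0$, and $D_0$. Given a large $s$, let $w$ be the largest odd integer with $M(w+6)\le s$, and let $\phi(x,y)=x+Mwy$. Let $S=\phi(S_0)$, and let $D$ be the set of positive elements of $\phi(D_0)$. Then $S\subseteq\{0,\ldots,s\}$ and $D\subseteq\{1,\ldots,s\}$, and their cardinalities are bounded independently of $s$. Since $w>3$, we have $0\notin\phi(D_0)$, so $\phi(D_0)=D\cup(-D)$.

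The kernel of $\phi$ is $\widehat{H_w}$. By Lemmas~\ref{hom} and \ref{counter} and Parts (i) and (iii) of Theorem~\ref{main}, the least density of a periodic blocking set for $S$ is $(W+1/w)/M$. By Theorem~\ref{upper}, this is $c(S)$.

Now let $T$ be an optimal blocking set with period $N$. Then $\phi^{-1}(T)$ is $(MN,0)$-invariant. Part (iii) gives an $H_w$-invariant admissible coloring of mean cost $1/w$ with period $N$, so $w2^w$ divides $N$ by Lemma~\ref{counter}. Thus
\[\ell(S)\ge w2^w\ge2^{s/M-8}.\]
The same argument with Part (ii) in place of Part (i) gives this bound for $\ell'(D)$.
\end{proof}

\section{Densities in $\Z^2$}\label{plane}

To prove Theorem~\ref{irrational} we need a rule that is stable with an irrational value of $\alpha$. In the rule below, the deviation of the cost from $\alpha$ is passed up an infinite hierarchy of grids. Its effect shrinks by a fixed factor $\lambda$ at each level, which is why an uncolored point can save only a bounded amount.

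Let $\mathcal O$ be the ring of integers of the field $\Q(\theta)\subseteq\R$. Some positive integer multiple of $\theta$ lies in $\mathcal O$. Let $\tau$ be its fractional part, so $\tau\in\mathcal O$ is irrational and $\tau\in\Q+\Q\theta$. By the \textit{other conjugates} of an element we mean its images under the non-identity embeddings of $\Q(\theta)$ in $\mathbb C$.

By Dirichlet's unit theorem, the logarithmic images of the units form a lattice of full rank in the trace zero hyperplane. So there is a unit $\lambda\in\mathcal O$ with $0<\lambda\le1/24$ whose other conjugates all have absolute value at least 6. For example, if $\theta=\sqrt2$, we may take $\tau=\sqrt2-1$ and $\lambda=\tau^4$.

\begin{lemma}\label{numbers}
There are elements $g_{j,k},z_{j,k}\in\mathcal O$, for $j\ge0$ and $k\in\Z$, taking only finitely many values, such that $g_{0,k}=\lfloor(k+1)\tau\rfloor-\lfloor k\tau\rfloor-\tau$ and
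\begin{equation}\label{recur}
z_{j,k+1}=z_{j,k}+2g_{j,2k}-\lambda g_{j+1,k}+2g_{j,2k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\mathcal O$ is dense in $\R$, there is a finite set $Z\subseteq\mathcal O$ such that every real number of absolute value at most 2 is within $\lambda$ of $Z$. Let $B$ bound the absolute values of the other conjugates of all elements of $Z\cup\{-\tau,1-\tau\}$.

We construct the $g_{j,k}$ by induction on $j$, maintaining two properties. First, their other conjugates have absolute value at most $B$. Second, $g_{j,k}=\Phi_{j,k+1}-\Phi_{j,k}$ for some real numbers with $|\Phi_{j,k}|\le1$. For $j=0$, take $\Phi_{0,k}=\lfloor k\tau\rfloor-k\tau$.

Given level $j$, choose $z_{j,k}\in Z$ within $\lambda$ of $2\Phi_{j,2k}$, and set
\[\Phi_{j+1,k}=(2\Phi_{j,2k}-z_{j,k})/\lambda,\qquad g_{j+1,k}=\Phi_{j+1,k+1}-\Phi_{j+1,k}.\]
Then $|\Phi_{j+1,k}|\le1$ and \eqref{recur} holds. Since $\lambda$ is a unit, \eqref{recur} shows that $g_{j+1,k}\in\mathcal O$ and that its other conjugates have absolute value at most $6B/6=B$.

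Finally, only finitely many elements of $\mathcal O$ have all of their conjugates bounded by a given constant.
\end{proof}

Let $E\subseteq\mathcal O$ be a finite set containing 0 and all the numbers $g_{j,k}$, $z_{j,k}$, $z_{j,k}+2g_{j,2k}$, and $z_{j,k+1}-2g_{j,2k+1}$. A \textit{tile} is a square with a label from $\Z_4\times\Z_4\times E$ on each side, of one of the three types in Table~\ref{tiles}. In a row tile we also require that
\begin{itemize}
\item if $s=0$, then $z'=z$;
\item if $s=2$, then $z'=z-\lambda g$, and $t^*$ is even when $t=1$ and odd when $t=3$.
\end{itemize}
The number $g$ appears on both the bottom and the top of every tile, and we call it the \textit{weight} of the tile.

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{l|l|l|l|l|l}
type & condition & left & right & bottom & top\\ \hline
node & $s,t$ odd & $(s-1,t,z)$ & $(s,t,z+2g)$ & $(s,t-1,g)$ & $(s,t,g)$\\
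row tile & $s$ even, $t$ odd & $(s-1,t,z)$ & $(s,t,z')$ & $(s^*,t^*,g)$ & $(s^*,t^*,g)$\\
column tile & $s$ odd, $t$ even & $(s^*,t^*,z)$ & $(s^*,t^*,z)$ & $(s,t-1,g)$ & $(s,t,g)$
\end{tabular}
\end{center}
\caption{The three types of tile. We call $(s,t)$ the \textit{position} of the tile.}
\label{tiles}
\end{table}

A \textit{marked tile} is a tile together with a \textit{mark} in $\Z_2\times\Z_2$, where only nodes may have mark $(1,1)$. A \textit{patch} is a placement of marked tiles on a finite set $U\subseteq\Z^2$ such that, whenever $u,u+e_i\in U$, the labels on their common side agree and the mark increases by $e_i$. Let $\val(U)$ be the total weight of the tiles with mark $(1,1)$, and let $e(U)$ be the number of edges of the grid with exactly one end in $U$.

\begin{lemma}\label{small}
There is a constant $C_1$ such that every patch satisfies $|\val(U)|\le C_1e(U)$.
\end{lemma}

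\begin{proof}
We use induction on $|U|$, the empty case being trivial. Both $\val$ and $e$ are additive over connected components, so we may assume that $U$ is connected. After a translation, the mark of each $u\in U$ is then $u\pmod 2$. Let
\[U'=\{u\in\Z^2:2u+[-1,1]^2\subseteq U\},\]
so that $|U'|<|U|$. Place at each $u\in U'$ the tile found at $2u$.

\textbf{Step 1: $U'$ carries a patch.} Let $u\in U'$. The four corners of $2u+[-1,1]^2$ have mark $(1,1)$, so they are nodes. A tile with nodes to its left and right has odd first entry on its left side and even first entry on its right side, so it is a row tile. Likewise, a tile with nodes below and above it is a column tile. Comparing labels, there are even $s,t\in\Z_4$ such that the tile at $2u+v$ has position $(s,t)+v$ for every nonzero $v\in[-1,1]^2$. Give $u$ the new mark $(s/2,t/2)\in\Z_2\times\Z_2$.

If $u$ and $u+e_i$ are in $U'$, their squares share two nodes, so the new mark increases by $e_i$. The tile at $2u+e_1$ is a column tile and has equal left and right labels. The tile at $2u+e_2$ is a row tile and has equal bottom and top labels. Hence adjacent tiles of $U'$ match.

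Finally, suppose the new mark of $u$ is $(1,1)$. Then the row tiles below and above $2u$ have positions $(2,1)$ and $(2,3)$. So the tile at $2u$ has even second entry on its bottom side and odd second entry on its top side. Only nodes have this property.

\textbf{Step 2: $e(U')\le12e(U)$.} If an edge has exactly one end in $U'$, then the squares of its two ends form a $5\times3$ or $3\times5$ rectangle that meets both $U$ and its complement. This rectangle contains an edge counted by $e(U)$, and any point lies in at most 12 such rectangles.

\textbf{Step 3: $\val(U)=\lambda\val(U')+O(e(U))$.} For $p\in U$, let $\delta(p)$ be the third entry of the right label at $p$ minus the third entry of the left label. Sum $\delta(p)$ over all $p\in U$ with odd second coordinate. The sum telescopes along horizontal runs, so it is $O(e(U))$.

The points with both coordinates odd contribute $2\val(U)$. For each $u\in U'$ with new mark $(1,1)$, the two row tiles at $2u\pm e_2$ have $s=2$ and have the same weight as the tile at $2u$. These tiles are distinct for distinct $u$, and together they contribute $-2\lambda\val(U')$.

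Consider any other point $p$ in the sum. If $p+[-2,2]^2\subseteq U$, then both $(p+e_2)/2$ and $(p-e_2)/2$ are in $U'$, and $p$ holds a row tile. If it had $s=2$, one of these two points would have new mark $(1,1)$, and $p$ would already have been counted. So $s=0$ and $\delta(p)=0$. The number of remaining points is $O(e(U))$, which completes Step 3.

Let $C_0$ be the implied constant in Step 3, which depends only on $E$ and $\lambda$, and let $C_1=2C_0$. By induction and Step 2,
\[|\val(U)|\le12\lambda C_1e(U)+C_0e(U)\le C_1e(U).\qedhere\]
\end{proof}

We can now define the \textit{hierarchical rule}. Its colors are the marked tiles, except that a tile with mark $(1,1)$ must have weight $-\tau$ or $1-\tau$. The sets $R_1$ and $R_2$ impose the conditions in the definition of a patch. A color has cost 1 if it has mark $(1,1)$ and weight $1-\tau$, and has cost 0 otherwise.

\begin{lemma}\label{stable}
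For some $C$, the hierarchical rule is $(\tau/4,C)$-stable for the trivial subgroup.
\end{lemma}

\begin{proof}
We first verify (b). Let $\chi$ be an admissible coloring of a finite set $V$, and suppose $n$ points have mark $(1,1)$. Then
\[\sum_{u\in V}\bigl(f(\chi(u))-\tau/4\bigr)=\val(V)+\tau(n-|V|/4).\]
Divide each component of $V$ into its intersections with the blocks $2u+[0,1]^2$. A full block has exactly one mark $(1,1)$, and a partly filled block contains an edge that leaves the component. Hence $|n-|V|/4|\le e(V)$. By Lemma~\ref{small}, the sum is at least $-(C_1+1)e(V)$. Taking $V=U\cap Q$, for which $e(V)\le4|\partial U\cap Q|+|\partial Q|$, gives (b).

For (a), we label the sides of all the squares. Say that the row $y$ has \textit{level} $j$ if $y$ is an odd multiple of $2^j$, and similarly for columns. In the column $x=(2k+1)2^j$, give the side between $(x,y)$ and $(x,y+1)$ the label
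\[(x/2^j,\ \lfloor y/2^j\rfloor,\ g_{j,k}).\]
In a row $y$ of level $j$, give the side between $(x,y)$ and $(x+1,y)$ the label $(\lfloor x/2^j\rfloor,y/2^j,z)$, where
\[z=z_{j,k},\quad z_{j,k}+2g_{j,2k},\quad z_{j,k+1}-2g_{j,2k+1},\quad\text{or}\quad z_{j,k+1}\]
according as $\lfloor x/2^j\rfloor=4k$, $4k+1$, $4k+2$, or $4k+3$. The first two entries are read modulo 4. In the row $y=0$, use $(0,1,0)$ to the left of the origin and $(1,1,0)$ to the right. In the column $x=0$, use $(1,0,0)$ below the origin and $(1,1,0)$ above. We regard these two lines as having infinite level.

Where a row and a column of equal level meet, the labels form a node. Where the column has the smaller level, they form a column tile. Where the row has the smaller level $j$, they have the form of a row tile, and it remains to check the two extra conditions. If $s=0$, the entry $z$ does not change. If $s=2$, then $x=(4k+2)2^j$ for some $k$, so the column has level $j+1$ and weight $g_{j+1,k}$. By \eqref{recur}, $z'=z-\lambda g_{j+1,k}$. Also $t^*=\lfloor y/2^{j+1}\rfloor$ is even when $y/2^j\equiv1\pmod4$ and odd when $y/2^j\equiv3\pmod4$, as required.

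Give each point $u$ the mark $u\pmod2$. The points with mark $(1,1)$ are the points $(2k+1,y)$ with $y$ odd. They hold nodes of weight $g_{0,k}\in\{-\tau,1-\tau\}$, so the coloring is admissible. Such a point has cost $\lfloor(k+1)\tau\rfloor-\lfloor k\tau\rfloor$, and therefore the mean cost is $\tau/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irrational}]
Apply Theorem~\ref{main} to the hierarchical rule, with $C$ as in Lemma~\ref{stable} and $H$ trivial. The resulting sets satisfy
\[c(S)=\frac{4W+\tau}{4M}\qquad\text{and}\qquad\mu(D)=\frac{4W-\tau}{4M},\]
and $\tau$ is an irrational element of $\Q+\Q\theta$.
\end{proof}

\subsection{The Circle Group}

The passage from $\Z^2$ to $\T$ is known (see \cite{CCRS}, \cite{CCC}), and we include the short argument for the case we need.

\begin{proof}[Proof of Corollary~\ref{circle}]
Let $D\subseteq\Z^2$ be as in Theorem~\ref{irrational}, and let $\psi(x,y)=x\sqrt2+y\sqrt3\pmod1$. Then $\psi$ is injective, and translation by $\psi(u)$ defines a free ergodic action of $\Z^2$ on $\T$. We show that $\mu_\T(\psi(D))=\mu(D)$.

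If a Borel set $A\subseteq\T$ avoids $\psi(D)$, then $\{u:t+\psi(u)\in A\}$ avoids $D$ for every $t$. By the ergodic theorem, for almost every $t$ the density of this set is the measure of $A$. Thus $\mu_\T(\psi(D))\le\mu(D)$.

Conversely, let $A\subseteq\Z^2$ be optimal for $D$, and suppose $D\subseteq[-r,r]^2$. By the Rokhlin lemma for free $\Z^2$-actions~\cite{KW72}, for every $n$ and $\varepsilon>0$ there is a Borel set $F$ such that the sets $F+\psi(u)$, $u\in[-n,n]^2$, are disjoint and have total measure at least $1-\varepsilon$. Take the union of those with $u\in A\cap[-n+r,n-r]^2$. By disjointness, it avoids $\psi(D)$. Its measure tends to $d(A)$ as $n\to\infty$ and $\varepsilon\to0$.
\end{proof}

The sets produced by Theorem~\ref{main} are very large, and we have made no attempt to optimize the constants in Theorem~\ref{period}. Our irrational densities are also all algebraic. This suggests two questions.

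\begin{question}
Does $\ell(s)^{1/s}$ converge, and if so, is the limit $2$?
\end{question}

\begin{question}
What is the least cardinality of a subset of $\Z^2$ with irrational codensity? Which transcendental numbers, if any, are codensities of finite subsets of $\Z^2$?
\end{question}

\end{document}
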